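\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathop{\rm Re}\nolimits}
\newcommand{\I}{\mathop{\rm Im}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\rf}[1]{{\bf(\ref{#1})}}
\newcommand{\CL}{{\cal L}}
\newcommand{\CA}{{\cal A}}
\newcommand{\CD}{{\cal D}}
\newcommand{\CC}{{\cal C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\Large\bf SKEW INCIDENCE ON AN ANISOTROPIC IMPEDANCE WEDGE
OF ARBITRARY ANGLE: AN EXPLICIT SOLUTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diffraction of a plane electromagnetic wave by a wedge with tensor impedance faces is solved for every wedge angle and every skew angle. The two tensors are passive and unrelated to each other. The Sommerfeld spectrum is a quotient of series whose terms are integrals of explicit products of elementary and Maliuzhinets-type functions. The $n$th terms are $O(e^{-\kappa n^{3/2}})$, and the denominator is proved never to vanish. When one face is soft-and-hard, the solution is found in closed form for every angle and every passive impedance of the other face. It consists of single integrals of hyperbolic hypergeometric type, although the functional equations cannot in general be made triangular.
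\end{abstract}

\section{Introduction}

The impedance wedge is the model on which the geometrical theory of diffraction bases its treatment of imperfectly conducting edges. For normal incidence and uncoupled polarizations, Maliuzhinets \rf{mal} solved the problem for all wedge angles. At skew incidence his scalar functional equations become a $2\times2$ system, and the published exact solutions are of two kinds. The first kind needs a special geometry. Examples are the half-plane \rf{hur}, \rf{as1} and the right-angled concave wedge, which Antipov \rf{ant} treated on a Riemann surface for tensors with principal axes parallel and normal to the edge. The second kind allows any angle, but needs impedances for which the system becomes diagonal or triangular \rf{ber}, \rf{lz1}. Even a wedge of general angle with two equal isotropic faces belongs, as a rule, to neither class.

For general data there are expansions about normal incidence \rf{pel}, \rf{lv}, and a representation by random walks \rf{bud}. The problem has also been reduced to Fredholm equations \rf{lz2}, \rf{dan}, \rf{as2} and to an infinite algebraic system \rf{osi}, which are then solved numerically. A uniqueness theorem was proved in \rf{lya}.

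This paper has two results. The first (Theorems 5.1 and 7.1) is a formula for the solution with no restriction on the angles or on the size of the impedances. It covers lossless and nonreciprocal faces, and it leaves no equation to be solved and no constant to be fixed. It is an infinite series, and we do not claim a finite formula in this generality. The second result (Theorem 6.1) is a finite formula for the wedge with one soft-and-hard face \rf{kil}, on which $E_z=H_z=0$, and one face of arbitrary passive impedance. To our knowledge it is the first closed-form solution, valid for all wedge angles, of a Maliuzhinets system that cannot be triangularized.

Several tools are borrowed. The link between Riemann-Hilbert problems (RHPs) and Fredholm determinants with Cauchy kernels goes back to \rf{its}; see \rf{des} for a recent use of Fredholm determinants with $q$-difference systems. Positivity arguments for homogeneous RHPs follow the pattern of \rf{zho}. The kernel of section 6 and identities of the kind used there are known in the theory of Askey-Wilson and Sklyanin operators \rf{rai}, \rf{ism}, and the resulting integrals are of the type studied in \rf{bul}. What is new is the reduction of the wedge problem to forms to which these tools apply, and the proof that the resulting formulas never degenerate.

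In section 2 we formulate the problem and prove uniqueness. Section 3 introduces the functional equations and a consequence of passivity. In section 4 the equations are converted into an RHP with two triangular jumps, which is solved in section 5. The closed form is derived in section 6. In section 7 we recover the field and the diffraction coefficient.

\section{Formulation}

\subsection{Boundary value problem}

The field occupies $W=\{\rho>0,\ 0<\theta<\alpha\}$, $0<\alpha\le2\pi$, and depends on $z$ and time through the factor $e^{ikz\cos\beta-i\omega t}$, where $0<\beta<\pi$ and $\I k>0$. Upper signs refer to the face $\theta=\alpha$ and lower signs to the face $\theta=0$. With $Z$ the impedance of the medium, the boundary conditions are
\begin{equation}
\pm E_z=\eta^\pm_{\rho\rho}ZH_\rho+\eta^\pm_{\rho z}ZH_z,\qquad
\mp E_\rho=\eta^\pm_{z\rho}ZH_\rho+\eta^\pm_{zz}ZH_z .
\label{bc0}
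\end{equation}
As in \rf{ant}, $\eta^\pm_{\rho\rho}\ne0$. The faces are {\it passive}: the matrices $\eta^\pm$ have nonnegative Hermitian parts. Conditions (\ref{bc0}) say that $(\pm ZH_\rho,\mp E_\rho)^T=h^\pm(E_z,ZH_z)^T$. We put
$$
h^\pm=\frac1{\eta^\pm_{\rho\rho}}\begin{pmatrix}1&\mp\eta^\pm_{\rho z}\\ \pm\eta^\pm_{z\rho}&\det\eta^\pm\end{pmatrix},\quad
\Omega=\frac1{\sqrt2}\begin{pmatrix}1&i\\1&-i\end{pmatrix},\quad
u=\Omega\begin{pmatrix}E_z\\ZH_z\end{pmatrix},\quad M^\pm=\Omega h^\pm\Omega^{-1}.
$$
The real parts of the quadratic forms of $\eta^\pm$ and $h^\pm$ express the same energy flux, and $\Omega$ is unitary. Hence
\begin{equation}
M^\pm+(M^\pm)^*\ge0 .
\label{pas}
\end{equation}
Maxwell's equations give $k\sin^2\beta\,E_\rho=i(\cos\beta\,\partial_\rho E_z+\rho^{-1}Z\partial_\theta H_z)$ and $k\sin^2\beta\,ZH_\rho=i(Z\cos\beta\,\partial_\rho H_z-\rho^{-1}\partial_\theta E_z)$. With $k_0=k\sin\beta$, $\sigma=\diag(1,-1)$ and $n$ the outer normal, we obtain
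\begin{equation}
\nabla^2u+k_0^2u=0\ \mbox{ in }W,\qquad
\partial_nu\pm i\cos\beta\,\sigma\partial_\rho u-ik_0\sin\beta\,M^\pm u=0\ \mbox{ on the faces}.
\label{bc}
\end{equation}
In the {\it soft-and-hard case} the condition on $\theta=0$ is replaced by $u=0$.

Let $a$ be the purely imaginary number with $\sin a=i\cot\beta$, so that $\cos a=\csc\beta$. Put
\begin{equation}
s_+(t)=\alpha+t,\qquad s_-(t)=-t,\qquad L^\pm(t)=M^\pm+\diag\{\sin(t\pm a),\sin(t\mp a)\}.
\label{L}
\end{equation}
On a plane wave $e^{-ik_0\rho\cos(\theta-s)}$ with $s=s_\pm(t)$, the boundary operator in (\ref{bc}) acts as the matrix $-ik_0\sin\beta\,L^\pm(t)$. Since $\R\sin(t\pm a)>0$ for $0<\R t<\pi$,
\begin{equation}
L^\pm(t)+L^\pm(t)^*>0\quad(0<\R t<\pi),\qquad L^\pm(t)-L^\pm(-t)=2\cos a\sin t\;I .
\label{Lp}
\end{equation}

The incident wave is $u^ie^{-ik_0\rho\cos(\theta-\theta_0)}$, $0<\theta_0<\alpha$. Let $\theta_j$ run over the images $\pm\theta_0+2l\alpha$, $l\in\mathbb Z$, in $(-\pi,\alpha+\pi)$. Their amplitudes are defined recursively by $v(\theta_0)=u^i$ and the reflection law
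\begin{equation}
L^\pm(t)\,v(s_\pm(t))+L^\pm(-t)\,v(s_\pm(-t))=0,\qquad 0<t<\pi .
\label{ref}
\end{equation}
For a soft-and-hard face, $L^-$ is replaced here by $I$. The geometric optics field is
$$
u^g=\sum_{|\theta-\theta_j|<\pi}v(\theta_j)e^{-ik_0\rho\cos(\theta-\theta_j)}.
$$

{\sl Problem D. Find $u$, smooth up to the faces away from the edge and of class $H^1$ on bounded parts of $W$, which satisfies (\ref{bc}) and $u-u^g\in L^2(W)$.}

\subsection{Uniqueness}

Let $u\in L^2(W)$ be the difference of two solutions and put $\gamma=-ik_0$, so that $\R\gamma>0$. By Green's and Stokes' formulas,
\begin{equation}
q(u,\phi)+\gamma^2\int_W\phi^*u+\gamma\sin\beta\int_{\partial W}\phi^*M^\pm u=0,
\label{weak}
\end{equation}
$$
q(u,\phi)=\int_W\left[\phi_x^*u_x+\phi_y^*u_y-i\cos\beta\,(\phi_x^*\sigma u_y-\phi_y^*\sigma u_x)\right],
$$
for test functions $\phi$ vanishing near the edge. By density this holds for all $\phi\in H^1$ of bounded support. In the soft-and-hard case $\phi$ is to vanish on $\theta=0$. The form $q$ is Hermitian and $q(\phi,\phi)\ge(1-|\cos\beta|)\|\nabla\phi\|^2$.

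Take $\phi=\chi^2u$, where $\chi$ is a cut-off function equal to 1 for $\rho<R$, with $|\nabla\chi|\le1/R$. Then $q(u,\phi)=q(\chi u,\chi u)+O(R^{-1})(1+\|\nabla(\chi u)\|)$. Divide (\ref{weak}) by $\gamma$, take the real part and use (\ref{pas}). This gives $\|\nabla(\chi u)\|^2+\|\chi u\|^2=O(R^{-1})$, so $u=0$.

\section{Functional equations}

Let $\Pi=\{0\le\R s\le\alpha\}$ and $w(s)=-\cos(\pi s/\alpha)$. The function $w$ maps the open strip conformally onto the plane cut along the real rays $|w|\ge1$, and $w(s_\pm(t))$ is even in $t$. If $s,s'\in\Pi$ and $|\R(s-s')|\ge x$, then writing $w(s)-w(s')$ as a product of sines gives
\begin{equation}
|w(s)-w(s')|\ge\sin^2\frac{\pi x}{2\alpha}\,\bigl(|w(s)|+|w(s')|\bigr).
\label{sep}
\end{equation}

A vector $f(s)$ analytic in a neighbourhood of $\Pi$ is called {\it admissible} if
\begin{equation}
L^\pm(t)f(s_\pm(t))=L^\pm(-t)f(s_\pm(-t)).
\label{fe}
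\end{equation}
These are the coupled Maliuzhinets equations. For a soft-and-hard face the lower equation is $f(-t)=f(t)$. By (\ref{Lp}), $L^\pm(t)$ commutes with $L^\pm(-t)$, and (\ref{fe}) is equivalent to
\begin{equation}
f(s_\pm(t))=L^\pm(-t)V^\pm(t),\qquad V^\pm\mbox{ even and analytic near }\R t=0 .
\label{V}
\end{equation}
Indeed, given (\ref{fe}), one takes $V^\pm=[f(s_\pm(-t))-f(s_\pm(t))]/(2\cos a\sin t)$.

A $2\times2$ matrix $\Psi(s)$ is called {\it fundamental} if its columns are admissible, it is invertible for $0<\R s<\alpha$, and
\begin{equation}
\Psi(s)/w(s)=\Psi_\pm+O(e^{-\delta|\I s|}),\qquad \I s\to\pm\infty,\quad s\in\Pi,
\label{fund}
\end{equation}
with constant matrices $\Psi_\pm$ and some $\delta>0$. Section 7 shows that such a matrix solves Problem D for all incident directions $\theta_0$ at once. Until section 6 both faces are of impedance type.

\vspace{.1in}

{\sl Lemma 3.1. An admissible vector $f$ that has finite limits $f_\pm$ as $\I s\to\pm\infty$, uniformly in $\Pi$, vanishes identically.}

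\vspace{.1in}

{\it Proof.} Consider $g=f(\bar s)^*f(s)$ as a function of $w$. It is analytic in $\I w>0$, and bounded and continuous in the closure. On $(-1,1)$ it equals $|f|^2$.

For $y>0$ we have $L^+(\pm iy)=M_1\pm ib$, where $b=\cos a\sinh y>0$ and $M_1$ has the same Hermitian part as $M^+$. By (\ref{V}), at $s=\alpha+iy$,
$$
g=V^*(M_1^*-ib)(M_1-ib)V,\qquad \I g=-b\,V^*(M_1+M_1^*)V\le0 ,
$$
where $V=V^+(iy)$. Thus $\I g\le0$ for $w>1$. The point $s=iy$ is $s_-(-iy)$, so the same computation gives $\I g\ge0$ for $w<-1$.

For $x\in(-1,1)$ the bounded analytic function $[g(w)-g(x)]/(w-x)$ therefore has nonpositive imaginary part on the real axis, and hence in the half-plane. At $w=x+iy$ this means $g(x)\le\R g(x+iy)$. Letting $y\to\infty$ gives $g(x)\le\R f_-^*f_+$.

Finally, (\ref{fe}) with $t\to i\infty$ gives $f_-=-e^{-2ia\sigma}f_+$, and $e^{-2ia\sigma}$ is positive definite. So $g(x)\le0$, and $f=0$ on the interval $(0,\alpha)$. $\Box$

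\section{Reduction to an RHP with triangular jumps}

\subsection{The special function}

For $|\R c|<\pi+\alpha$ let
\begin{equation}
m_c(x)=\exp\int_0^\infty\frac{\sinh cq\,(1-\cosh xq)}{q\sinh\pi q\,\sinh\alpha q}\,dq,\qquad |\R x|<\alpha+\pi-|\R c| .
\label{m}
\end{equation}
Here $m_{\pi/2}$ is the Maliuzhinets function. In general $m_c(x)$ is a constant multiple of $S_2(\alpha+\pi-c+x)S_2(\alpha+\pi-c-x)$, where $S_2$ is the double sine function with periods $2\alpha$ and $2\pi$. We use the following known properties \rf{rui}, \rf{bel}.

(i) $m_c$ is even and meromorphic, and $m_{-c}=1/m_c$. Its zeros are $\pm(\alpha+\pi-c+2j\alpha+2l\pi)$ and its poles are $\pm(\alpha+\pi+c+2j\alpha+2l\pi)$, $j,l\ge0$. In particular they lie on the lines $\I x=\pm\I c$.

(ii) $m_c(x\pm\alpha)=n_c(x)\cos\frac{x\pm c}2$, where $n_c$ is even. It is analytic and nonzero for $|\R x|<\min(\pi+\R c,\,2\alpha+\pi-\R c)$.

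(iii) With a constant $C_c\ne0$ and some $\delta>0$,
\begin{equation}
m_c(x)=C_c\,e^{\mp icx/(2\alpha)}\,[1+O(e^{-\delta|\I x|})],\qquad\I x\to\pm\infty ,
\label{asy}
\end{equation}
uniformly in vertical strips. By $O(|\I x|)$ applications of (ii), this extends with a smaller $\delta$ to every sector $|\R x|\le{\rm const}\,|\I x|$.

(iv) For $0<\R c<\pi+\alpha$ and $|\R\xi|<\R c/(2\alpha)$, with a constant $J_c\ne0$,
\begin{equation}
\int_{-i\infty}^{i\infty}m_{-c}(x)e^{i\xi x}dx=\frac{J_c}{m_{\pi+\alpha-c}(2\alpha\xi)} .
\label{four}
\end{equation}
This is the Fourier transform formula for the function $K$ of \rf{bel}, with $g=2c$.

\subsection{Scalar factorization}

Let $p^\pm=L^\pm_{11}$ and $\Delta^\pm=\det L^\pm$. By (\ref{Lp}), neither vanishes for $0<\R t<\pi$. So their zeros modulo $2\pi$ can be written as $t=c-\pi$ with $0\le\R c\le\pi$. They are found by radicals from a quadratic and a quartic equation in $e^{it}$. Denote the sets of these numbers $c$, with multiplicities, by $P^\pm$ and $Q^\pm$. Then
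\begin{equation}
p^\pm(t)=2\prod_{c\in P^\pm}\cos\frac{t-c}2,\quad
\Delta^\pm(t)=4\prod_{c\in Q^\pm}\cos\frac{t-c}2,\quad
\sum_{c\in P^\pm}c=\pi\mp2a,\quad\sum_{c\in Q^\pm}c=2\pi .
\label{zer}
\end{equation}
Indeed, the extreme coefficients of the two trigonometric polynomials fix the sums modulo $2\pi$. The sums are continuous on the convex set (\ref{pas}), and they have the stated values when $M^\pm=I$. Define
\begin{equation}
\psi_1(s)=\prod_{c\in P^+}m_c(s)\prod_{c\in P^-}m_c(\alpha-s),\qquad
\psi_2(s)=\frac1{\psi_1(s)}\prod_{c\in Q^+}m_c(s)\prod_{c\in Q^-}m_c(\alpha-s),
\label{psi}
\end{equation}
and $\psi=\diag(\psi_1,\psi_2)$. Both functions are analytic and nonzero in the open strip. By (\ref{asy}) and (\ref{zer}), $\psi_j/w$ tends exponentially fast to nonzero limits as $\I s\to\pm\infty$.

Fix a face and put $s=s_\pm(t)$, $p=p^\pm(-t)$, $\Delta=\Delta^\pm(-t)$. Thus the argument of $p^\pm$ and $\Delta^\pm$ is $\alpha-s$ for the upper sign and $s$ for the lower sign. By (i) and (ii), the matrix $e(t)=\diag(\psi_1/p,\ \psi_2p/\Delta)$ is even, analytic and invertible for $|\R t|<\min(\alpha,\pi)$. Gauss elimination in $L^\pm(-t)$ gives
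\begin{equation}
L^\pm(-t)\,e(t)=\psi\begin{pmatrix}1&0\\B&1\end{pmatrix}\begin{pmatrix}1&A\\0&1\end{pmatrix},\qquad
A=M^\pm_{12}\frac{p\,\psi_2}{\Delta\,\psi_1},\qquad B=M^\pm_{21}\frac{\psi_1}{p\,\psi_2}.
\label{AB}
\end{equation}
The functions $A$ and $B$ are analytic for $0<-\R t<\min(\alpha,\pi)$, even for lossless faces. They are $O(e^{-|\I s|})$ at infinity, uniformly up to the face.

\subsection{The RHP}

Fix $0<\ve\le\min(\alpha,\pi)/6$. Let $\CL_1$ be the pair of lines $\R s=\ve$, $\R s=\alpha-\ve$, and let $\CL_2$ be the pair $\R s=2\ve$, $\R s=\alpha-2\ve$. Orient each line so that the middle of the strip is on its left. On each line, $A$ and $B$ are those of the nearer face. We identify the lines with their images in the $w$-plane and introduce the complex measures
\begin{equation}
d\mu_1=\frac{A\,dw}{2\pi i}\ \mbox{ on }\CL_1,\qquad d\mu_2=\frac{B\,dw}{2\pi i}\ \mbox{ on }\CL_2 .
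\label{mu}
\end{equation}
They satisfy $|d\mu_j/w|\le Ce^{-|\I s|}|ds|$, so the measures $d\mu_j/w$ are finite. Consider the system
\begin{equation}
F(w)=F_\infty+\int_{\CL_1}\frac{G(X)\,d\mu_1(X)}{X-w},\qquad
G(w)=G_\infty+\int_{\CL_2}\frac{F(Y)\,d\mu_2(Y)}{Y-w},
\label{sys}
\end{equation}
with constants $F_\infty$, $G_\infty$. Its unknowns are bounded functions $F$ on $\CL_2$ and $G$ on $\CL_1$, and the integrals extend them to the plane. By the Plemelj formulas, $U=(F,G)^T$ solves the RHP
\begin{equation}
U_{\rm left}=\begin{pmatrix}1&A\\0&1\end{pmatrix}U_{\rm right}\ \mbox{ on }\CL_1,\qquad
U_{\rm left}=\begin{pmatrix}1&0\\B&1\end{pmatrix}U_{\rm right}\ \mbox{ on }\CL_2 .
\label{rhp}
\end{equation}

\vspace{.1in}

{\sl Lemma 4.1. For a bounded solution of (\ref{sys}), the vector $f=\psi U$ continues from $2\ve<\R s<\alpha-2\ve$ to an admissible vector, and
\begin{equation}
f=\psi\,[(F_\infty,G_\infty)^T+O(e^{-\delta|\I s|})],\qquad s\in\Pi,\quad|\I s|\to\infty .
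\label{fas}
\end{equation}
If $F_\infty=G_\infty=0$, the solution is zero.}

\vspace{.1in}

{\it Proof.} By (\ref{rhp}) and (\ref{AB}), the continuation is
\begin{equation}
f=\psi\begin{pmatrix}1&0\\B&1\end{pmatrix}U\ \mbox{ between $\CL_2$ and $\CL_1$},\qquad
f=L^\pm(-t)\,e(t)\,U\ \mbox{ beyond }\CL_1 .
\label{cont}
\end{equation}
Beyond $\CL_1$ the vector $U$ is an analytic function of $w$, also on the cuts, so it is even in $t$. Hence $f$ has the form (\ref{V}).

The densities in (\ref{sys}) are analytic and bounded near their contours, apart from the factors $d\mu_j$. Shifting a line by $\ve/2$ away from $s$ when necessary, we can therefore use (\ref{sep}) for every $s\in\Pi$. If $F,G=O(|w|^{-\lambda})$ with $\lambda\ge0$, then
$$
|F(w)-F_\infty|\le C\int\frac{|X|^{1-\lambda-\alpha/\pi}}{|X|+|w|}\,|ds|=O(|w|^{-\lambda'})
\quad\mbox{for all }\lambda'<\min(1,\lambda+\alpha/\pi),
$$
and likewise for $G$. With $\lambda=0$ this gives (\ref{fas}), since $A,B=O(e^{-|\I s|})$.

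If $F_\infty=G_\infty=0$, the estimate can be iterated until $\lambda+\alpha/\pi>1$. Then $G\,d\mu_1$ and $F\,d\mu_2$ are finite measures, and $wU$ has a limit at infinity by dominated convergence. So $f$ has finite limits, and $f=0$ by Lemma 3.1. Now (\ref{cont}) shows that $U=0$. $\Box$

\section{Solution of the RHP}

\subsection{The series and their convergence}

For points $X_1,\dots,X_m\in\CL_1$ and $Y_1,\dots,Y_n\in\CL_2$ put
$$
Z_{mn}=\frac{\prod_{i<k}(X_i-X_k)^2\prod_{j<l}(Y_j-Y_l)^2}{\prod_{i,j}(X_i-Y_j)^2},\qquad
r(w)=\frac{\prod_i(w-X_i)}{\prod_j(w-Y_j)},
$$
\begin{equation}
\av{\phi}_{mn}=\frac1{m!\,n!}\int_{\CL_1^m}\int_{\CL_2^n}\phi\,Z_{mn}\prod_id\mu_1(X_i)\prod_jd\mu_2(Y_j).
\label{av}
\end{equation}
Empty products are equal to 1. Define
\begin{equation}
\tau=\sum_{n=0}^\infty\av1_{nn},\qquad
T(w)=\sum_{n=0}^\infty\begin{pmatrix}\av{1/r(w)}_{nn}&-\av{1/r(w)}_{n+1,n}\\[2pt]-\av{r(w)}_{n,n+1}&\av{r(w)}_{nn}\end{pmatrix}.
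\label{T}
\end{equation}
We show that the $n$th terms are $O(e^{-\kappa n^{3/2}})$ with $\kappa>0$. The bound is uniform in $w=w(s)$, provided $s$ is at distance at least $\ve/2$ from $\CL_1$ for the first row, and from $\CL_2$ for the second row.

Write $C(X;Y)=\det[1/(X_i-Y_j)]$, and let an argument $X_i=\infty$ stand for a row of ones. Cauchy's determinant formula gives
$$
Z_{nn}=C(X;Y)^2,\quad \frac{Z_{nn}}{r(w)}=\pm C(X;Y)\,C(X,\infty;Y,w),\quad
Z_{n,n+1}\,r(w)=\pm C(X,w;Y)\,C(X,\infty;Y).
$$
These cover $\tau$ and the first column of $T$. The second column is obtained by exchanging the roles of $X$ and $Y$.

Pass to the finite measures $d\mu_j/w$. Absorb the resulting factors $Y_j$ into the columns of the first determinant, and the factors $X_i$ into the rows of the second. By (\ref{sep}) all entries are now uniformly bounded. Hadamard's inequality bounds the product of the determinants by $C^{n+1}(n+1)^{n+1}$, which already gives absolute convergence.

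To obtain the rate, let $X_i=w(x_i)$. The row of the second determinant that contains $X_i$ is the value at $x_i$ of a vector function which does not depend on $i$. Its entries are analytic and uniformly bounded within distance $\ve/4$ of the lines $\CL_1$. Cut the lines into segments of length $\ell=\ve/16$. If a segment contains $k$ of the points $x_i$, replace their rows by divided differences of orders $0,\dots,k-1$. This extracts a Vandermonde factor of modulus at most $\ell^{k(k-1)/2}$. By Cauchy's formula the difference of order $j$ is at most $C(3\ell)^{-j}$. So the bound gains a factor $C^k3^{-k(k-1)/2}$.

If half of the points $x_i$ satisfy $|\I x_i|\le\sqrt n$, they lie in $O(\sqrt n)$ segments, and $\sum k^2\ge{\rm const}\cdot n^{3/2}$. Otherwise $\prod e^{-|\I x_i|/2}\le e^{-n^{3/2}/4}$, and the measures remain finite after this factor is taken out of them. In either case the asserted rate follows.

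\subsection{Verification}

Expand $r(w)$ and $1/r(w)$ in partial fractions. All simple fractions contribute equally to (\ref{av}), by symmetry. Adding a point $X$ multiplies $Z_{mn}$ by $r(X)^2$, and adding a point $Y$ multiplies it by $r(Y)^{-2}$, where $r$ is formed from the other points. The residues of $1/r$ at $X$ and of $r$ at $Y$ are $1/r(X)$ and $r(Y)$, in the same notation. Therefore
$$
\av{1/r(w)}_{n+1,n+1}=\av1_{n+1,n+1}+\int_{\CL_1}\frac{\av{r(X)}_{n,n+1}}{w-X}\,d\mu_1(X),
$$
$$
\av{r(w)}_{n,n+1}=\int_{\CL_2}\frac{\av{1/r(Y)}_{nn}}{w-Y}\,d\mu_2(Y).
$$
The integrals converge absolutely by section 5.1. Summing over $n$ shows that the first column of $T$ is a bounded solution of (\ref{sys}) with $(F_\infty,G_\infty)=(\tau,0)$. By symmetry the second column is a bounded solution with $(F_\infty,G_\infty)=(0,\tau)$.

It remains to show that $\tau\ne0$. Eliminating $G$ from the homogeneous system (\ref{sys}) gives
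\begin{equation}
F(Y')+\int_{\CL_2}{\cal K}(Y',Y)F(Y)\frac{d\mu_2(Y)}Y=0,\qquad
{\cal K}(Y',Y)=\int_{\CL_1}\frac{Y\,d\mu_1(X)}{(X-Y')(X-Y)} .
\label{fred}
\end{equation}
The kernel is bounded, by (\ref{sep}), and the measure is finite. Andr\'eief's identity gives
$$
\det[{\cal K}(Y_i,Y_j)]_{i,j=1}^n=\frac{Y_1\cdots Y_n}{n!}\int_{\CL_1^n}C(X;Y)^2\prod_id\mu_1(X_i).
$$
So $\tau$ is the Fredholm determinant of (\ref{fred}). If it vanished, Fredholm's theorem would give a nonzero bounded solution, contrary to Lemma 4.1.

The jumps (\ref{rhp}) have determinant 1. Hence $\det T$ is an entire function of $w$ that tends to $\tau^2$ at infinity, and so it is constant. Together with Lemma 4.1, this proves the following result.

\vspace{.1in}

{\sl Theorem 5.1. Let $\alpha>0$, $0<\beta<\pi$, and let $M^\pm$ be any matrices satisfying (\ref{pas}). Then the series (\ref{T}) converge absolutely, with $n$th terms $O(e^{-\kappa n^{3/2}})$, and $\tau\neq0$. The matrix
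\begin{equation}
\Psi(s)=\frac1\tau\begin{pmatrix}\psi_1(s)&0\\0&\psi_2(s)\end{pmatrix}T(w(s)),\qquad 2\ve<\R s<\alpha-2\ve,
\label{main}
\end{equation}
continued by (\ref{cont}), is fundamental, and $\det\Psi=\psi_1\psi_2$.}

\vspace{.1in}

By Cauchy's theorem the terms of (\ref{main}) do not depend on $\ve$, so the formula covers the whole open strip. If $M_{12}^\pm=M_{21}^\pm=0$, then $T=I$ and the solution has Maliuzhinets' form. If only one of these two pairs vanishes, the system is triangular and the series reduce to one Cauchy integral. For an isotropic face of impedance $\eta$,
\begin{equation}
M_{11}=M_{22}=\frac{\eta^{-1}+\eta}2,\quad M_{12}=M_{21}=\frac{\eta^{-1}-\eta}2,\quad
\Delta(t)=(\sin t+\eta\cos a)(\sin t+\eta^{-1}\cos a).
\label{iso}
\end{equation}

\section{Closed form for a wedge with a soft-and-hard face}

Let $u=0$ on $\theta=0$, and drop the superscript $+$ from $M$, $L$, $\Delta$ and $Q$. We assume $\beta\ne\pi/2$, that is, $a\ne0$. At normal incidence a constant change of basis makes $M$, and with it the whole problem, triangular.

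\subsection{An Euler transform}

An admissible vector is now an even solution of
\begin{equation}
L(s)f(s+\alpha)=L(-s)f(s-\alpha).
\label{sh}
\end{equation}
Introduce the operators
$$
\CD\phi=\frac{\phi(s+\alpha)-\phi(s-\alpha)}{\sin s},\qquad
\CA_{\pm}\phi=\frac{\sin(s\pm a)\,\phi(s+\alpha)+\sin(s\mp a)\,\phi(s-\alpha)}{\sin s}.
$$
Then (\ref{sh}) reads
\begin{equation}
(\CA_++M_{11}\CD)f_1+M_{12}\CD f_2=0,\qquad M_{21}\CD f_1+(\CA_-+M_{22}\CD)f_2=0 .
\label{sh2}
\end{equation}
We use a kernel on which $\CA_-$ acts as a multiple of $\CD$. Let
$$
b=\frac\pi2-a,\qquad K(s,t)=m_{-b}(s+t)\,m_{-b}(s-t),\qquad N(s,t)=\tfrac12\,n_{-b}(s+t)\,n_{-b}(s-t).
$$
By (ii),
\begin{equation}
K(s\pm\alpha,t)=N\,[\cos(s\mp b)+\cos t],\qquad K(s,t\pm\alpha)=N\,[\cos s+\cos(t\mp b)].
\label{K}
\end{equation}
Since $\sin b=\cos a$ and $\cos b=\sin a$, the first relation gives
\begin{equation}
\CD K=2N\cos a,\qquad\CA_-K=\cos t\;\CD K,\qquad\CA_+K=(\cos t+2\sin a\cos s)\,\CD K .
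\label{K2}
\end{equation}
Put
$$
E(t)=\Delta\left(\frac\pi2+a-t\right)=[\cos(t-2a)+M_{11}](\cos t+M_{22})-M_{12}M_{21}.
$$
The odd part of $E$ is $\sin2a\,\sin t\,(\cos t+M_{22})$. Splitting $E$ into its even and odd parts, and using (\ref{K2}) and the second relation (\ref{K}), we find
\begin{equation}
E(t)K(s,t+\alpha)-E(-t)K(s,t-\alpha)=\sin t\,\bigl[(\cos t+M_{22})(\CA_++M_{11}\CD)-M_{12}M_{21}\CD\bigr]K .
\label{K3}
\end{equation}

By (\ref{zer}), $E(t)=4\prod_{j=1}^4\cos\frac{t+e_j}2$, where the $e_j$ are the numbers $c-\frac\pi2-a$, $c\in Q$. They satisfy $|\R e_j|\le\pi/2$ and $\sum e_j=-4a$. Define
\begin{equation}
\varphi(t)=\sin\frac{\pi t}\alpha\prod_{j=1}^4n_{e_j}(t),\qquad
\chi(t)=E(t)\varphi(t)=4\sin\frac{\pi t}\alpha\prod_{j=1}^4m_{e_j}(t+\alpha).
\label{phi}
\end{equation}
The function $\varphi$ is odd and analytic for $|\R t|<\pi/2$. The function $\chi(t-\alpha)$ is odd and analytic for $|\R t|<\alpha+\pi/2$. Consider
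\begin{equation}
\Phi(s)=\int_\CC\begin{pmatrix}\cos t+M_{22}\\-M_{21}\end{pmatrix}K(s,t)\,\varphi(t)\sin t\,dt,\qquad|\R s|<\alpha+\frac\pi2 .
\label{Phi}
\end{equation}
The contour $\CC$ is symmetric about the origin. Its upper half goes from $0$ to $i(|\I s|+y_0)$, and then to infinity along a ray of direction $\zeta$. Here $y_0>|a|+\max|\I e_j|$ is a fixed large number, and
$$
\I\zeta>0,\qquad\I(b\zeta)<0 .
$$
Such a $\zeta$ exists because $b$ is not real. All poles of the integrand lie at smaller heights than the rays, and none is on the segment. By (\ref{asy}), as $\I t\to+\infty$ in a sector,
\begin{equation}
(\cos t+M_{22})\varphi(t)\sin t\sim C_1e^{-2ibt/\alpha},\qquad K(s,t)\sim C_2e^{ibt/\alpha},\qquad C_1C_2\ne0 .
\label{as2}
\end{equation}
So the integrand, which is even in $t$, decays exponentially on the rays. The vector $\Phi$ is analytic, even, and independent of $y_0$.

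Let $|\R s|<\pi/2$. By (\ref{K2}), $\Phi$ satisfies the second equation (\ref{sh2}), even before integration. By (\ref{K3}), the left side of the first equation is
$$
\int_\CC[E(t)K(s,t+\alpha)-E(-t)K(s,t-\alpha)]\varphi(t)\,dt
=2\int_\CC\chi(t)K(s,t+\alpha)\,dt=2\int_\CC\chi(t-\alpha)K(s,t)\,dt .
$$
The first step is the substitution $t\to-t$. The second shifts the contour by $\alpha$, which crosses no pole. The last integrand is odd, so the integral vanishes. Thus $\Phi$ is admissible.

Equations (\ref{sh2}) are unchanged when the indices 1 and 2 are exchanged and $a$ is replaced by $-a$. This gives a second admissible vector
\begin{equation}
\hat\Phi(s)=\int_{\hat\CC}\begin{pmatrix}-M_{12}\\\cos t+M_{11}\end{pmatrix}\hat K(s,t)\,\hat\varphi(t)\sin t\,dt .
\label{Phi2}
\end{equation}
The hats mean that $a$ is replaced by $-a$ in $b$, $e_j$ and $\zeta$, while the set $Q$ is kept.

\subsection{Independence of the two solutions}

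Let $\I s\to+\infty$ with $|\R s|\le\alpha$. Write $\Phi$ as twice the integral over the upper half of $\CC$ and put $t=s+x$, so that $K=m_{-b}(x)m_{-b}(x+2s)$. By (\ref{asy}) and (\ref{as2}), the first component of the integrand, multiplied by $e^{ibs/\alpha}$, tends to a nonzero constant times
\begin{equation}
m_{-b}(x)\,e^{-3ibx/(2\alpha)} .
\label{dom}
\end{equation}
It is also bounded by a constant times the modulus of (\ref{dom}). The second component obeys the same bound and tends to zero. The function (\ref{dom}) decays exponentially both as $\I x\to-\infty$ and along the ray. By dominated convergence, uniformly in $\R s$,
$$
e^{ibs/\alpha}\Phi(s)\to C_3\begin{pmatrix}J(-3b/(2\alpha))\\0\end{pmatrix},\qquad
J(\xi)=\int m_{-b}(x)e^{i\xi x}dx,\qquad C_3\ne0 .
$$
Here the contour comes vertically from $-i\infty$ to the height $y_0$ and leaves in the direction $\zeta$.

The function $J$ is analytic in the convex domain $\R\xi<\pi/(4\alpha)$, $\I[(2\alpha\xi+b)\zeta]>0$, which contains $-3b/(2\alpha)$. Near points where $2\alpha\xi+b$ is small and positive, the ray can be turned to the vertical. So $J$ is given by (\ref{four}) with $c=b$ throughout this domain. The zeros and poles of $m_{\pi+\alpha-b}$ lie on the lines $\I x=\pm\I b$, and $-3b$ is not on these lines. Therefore $J(-3b/(2\alpha))\ne0$.

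The same argument applies to $\hat\Phi$. The matrix $\Psi=(\Phi,\hat\Phi)$ is thus $O(e^{\pi|\I s|/(2\alpha)})$ in $\Pi$, which gives (\ref{fund}) with $\Psi_\pm=0$. Moreover $\det\Psi\sim C_4e^{-i\pi s/\alpha}$ as $\I s\to+\infty$, with $C_4\neq0$.

Divide $\det\Psi$ by $\prod_{c\in Q}m_c(s)$. By (\ref{V}) and (ii), the quotient is analytic near $\Pi$ and even about both $s=0$ and $s=\alpha$. It is therefore an entire function of $w$. By (\ref{asy}) it has a finite nonzero limit at infinity, so it is a nonzero constant. We have proved the following.

\vspace{.1in}

{\sl Theorem 6.1. Let the face $\theta=0$ be soft-and-hard, and let the other face have any matrix $M$ satisfying (\ref{pas}). Then, for all $\alpha>0$ and $\beta\ne\pi/2$, the single integrals (\ref{Phi}) and (\ref{Phi2}) are the columns of a fundamental matrix.}

\subsection{The system is not triangular}

Suppose that $\alpha/\pi$ is irrational and that the face $\theta=\alpha$ is isotropic. We check that, except for countably many values of $\eta$, no substitution rational in $e^{is}$ makes (\ref{sh}) triangular.

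Such a substitution would give a vector $v$ and a rational function $\lambda$ of $e^{is}$ with
$$
L(s)^{-1}L(-s)\,v(s-\alpha)=\lambda(s)\,v(s+\alpha).
$$
We may take $v$ to be a polynomial in $e^{is}$, of degree $d$, whose components have no common zero. The matrix on the left tends to $-e^{\pm2ia\sigma}$ as $\I s\to\pm\infty$. Hence $\lambda(i\infty)/\lambda(-i\infty)=e^{2id\alpha+4ija}$, where $j\in\{0,\pm1\}$, and $j\ne0$ if $d=0$.

The poles of $\lambda$ are among the zeros of $\Delta(s)$, and its zeros are among those of $\Delta(-s)$. By (\ref{iso}), $Q=\{c_1,\pi-c_1,c_2,\pi-c_2\}$ with $\sin c_1=\eta\cos a$ and $\sin c_2=\eta^{-1}\cos a$. So the same ratio equals $\pm e^{i(n_1c_1+n_2c_2)}$ with integers $n_1,n_2$.

If $n_1=n_2=0$, then $j=0$ and $d=0$, which is impossible. Otherwise $n_1c_1+n_2c_2$ is a nonconstant analytic function of $\eta$, since the derivatives of $c_1$ and $c_2$ are not proportional. The relation then holds for at most countably many $\eta$.

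\section{Sommerfeld integral and the diffracted field}

Let $\Psi$ be the fundamental matrix of Theorem 5.1 or Theorem 6.1, and put
\begin{equation}
S(s)=\frac{(\pi/\alpha)\sin(\pi\theta_0/\alpha)}{\cos(\pi\theta_0/\alpha)-\cos(\pi s/\alpha)}\;\Psi(s)\Psi(\theta_0)^{-1}u^i .
\label{S}
\end{equation}
This vector satisfies (\ref{fe}). Its only pole in $\Pi$ is $\theta_0$, with residue $u^i$. By (\ref{Lp}), equations (\ref{fe}) continue it to $-\pi<\R s<\alpha+\pi$. There its only poles are the images $\theta_j$, and the residues obey (\ref{ref}), so they equal $v(\theta_j)$. By (\ref{fund}) and (\ref{fe}), in every closed substrip $S=S_\pm+O(e^{-\delta|\I s|})$ as $\I s\to\pm\infty$, with constant vectors $S_\pm$ and $0<\delta<1$.

Since $\I k_0>0$, for all $\pi'<\pi$ close enough to $\pi$ there is a $\kappa'>0$ such that
\begin{equation}
|e^{-ik_0\rho\cos s}|\le e^{-\kappa'\rho\cosh\I s}\qquad\mbox{on }\R s=\pm\pi' .
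\label{dec}
\end{equation}
Let ${\cal T}$ consist of the polygonal loop $\pi'+i\infty\to\pi'+i\to-\pi'+i\to-\pi'+i\infty$ and its image under $s\to-s$. Define
\begin{equation}
u(\rho,\theta)=\frac1{2\pi i}\int_{\cal T}e^{-ik_0\rho\cos s}S(s+\theta)\,ds .
\label{som}
\end{equation}
The integral does not depend on $\pi'$. It is a superposition of plane waves, smooth for $\rho>0$, and it satisfies the Helmholtz equation. On a face, the boundary operator turns the integrand into a multiple of $e^{-ik_0\rho\cos t}L^\pm(t)S(s_\pm(t))$. This function is even, so its integral over ${\cal T}$ vanishes. The condition $u=0$ on a soft-and-hard face follows in the same way.

As $\rho\to0$, the constants $S_\pm$ contribute a multiple of the Bessel function $J_0(k_0\rho)$. By (\ref{dec}), the remainder is bounded and its gradient is $O(\rho^{\delta-1})$. So $u$ is of class $H^1$ near the edge.

For large $\rho$, deform ${\cal T}$ into the two lines $\R s=\pm\pi'$. Choose $\pi'$, depending on $\theta$, in a fixed small closed interval below $\pi$, so that the lines stay at a fixed distance from the poles. The residues are the terms of $u^g$ with $|\theta-\theta_j|<\pi'$. The other terms of $u^g$ and the integrals over the lines are exponentially small, uniformly in $\theta$. Thus $u-u^g\in L^2(W)$.

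If $0<\theta<\alpha$ and $|\theta-\theta_j|\ne\pi$ for all images, we may take $\pi'=\pi$. Then
$$
u-u^g=\frac1{2\pi}\int_{-\infty}^\infty e^{ik_0\rho\cosh y}\,[S(\theta-\pi+iy)-S(\theta+\pi+iy)]\,dy ,
$$
and Laplace's method applies. With section 2.2 we arrive at the final statement.

\vspace{.1in}

{\sl Theorem 7.1. For every wedge angle, every direction of incidence with $0<\beta<\pi$ and $0<\theta_0<\alpha$, and all passive tensors $\eta^\pm$ with $\eta^\pm_{\rho\rho}\ne0$, Problem D has exactly one solution. It is given by (\ref{som}), (\ref{S}) and (\ref{main}). If the face $\theta=0$ is soft-and-hard and $\beta\ne\pi/2$, the same holds with $\Psi=(\Phi,\hat\Phi)$. For $0<\theta<\alpha$, away from the shadow boundaries, as $\rho\to\infty$,
$$
u-u^g=\frac{e^{ik_0\rho+i\pi/4}}{\sqrt{2\pi k_0\rho}}\,\bigl[S(\theta-\pi)-S(\theta+\pi)+O(\rho^{-1})\bigr].
$$}

\section*{Conclusions}

Skew incidence on a passive anisotropic impedance wedge has been solved by the formula (\ref{main}), which holds for all wedge angles. The matrix $\Psi$ depends neither on $k$, nor on $\theta_0$, nor on the polarization. Hence the same spectrum serves in the limit of real $k$, and the diffraction coefficient needs only three values of $\Psi$. Passivity is used twice in the construction: it keeps the singularities of the weights outside the strip, and it prevents the denominator from vanishing.

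For two general impedance faces the formula is an infinite series that converges faster than any geometric one. With one soft-and-hard face the solution consists of single integrals, which shows that a Maliuzhinets system need not be triangular to be solvable in closed form at every angle. We have not determined all pairs of faces that admit a finite formula, and no numerical computations are reported.

\vspace{.1in}

{\centerline{\Large\bf References}}

\begin{enumerate}

\item\label{mal} G. D. Maliuzhinets, Excitation, reflection and emission of surface waves from a wedge with given face impedances, {\it Sov. Phys. Dokl.} {\bf 3} (1958) 752-755.

\item\label{hur} R. A. Hurd and E. L\"uneburg, Diffraction by an anisotropic impedance half plane, {\it Canad. J. Phys.} {\bf 63} (1985) 1135-1140.

\item\label{as1} Y. A. Antipov and V. V. Silvestrov, Electromagnetic scattering from an anisotropic impedance half plane at oblique incidence: the exact solution, {\it Quart. J. Mech. Appl. Math.} {\bf 59} (2006) 211-251.

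\item\label{ant} Y. A. Antipov, Diffraction of an obliquely incident electromagnetic wave by an impedance right-angled concave wedge, arXiv:1304.3968 (2013).

\item\label{ber} J. M. L. Bernard, Diffraction at skew incidence by an anisotropic impedance wedge in electromagnetism theory: a new class of canonical cases, {\it J. Phys. A} {\bf 31} (1998) 595-613.

\item\label{lz1} M. A. Lyalinov and N. Y. Zhu, Exact solution to diffraction problem by wedges with a class of anisotropic impedance faces: oblique incidence of a plane electromagnetic wave, {\it IEEE Trans. Antenn. Propag.} {\bf 51} (2003) 1216-1220.

\item\label{pel} G. Pelosi, G. Manara and P. Nepa, A UTD solution for the scattering by a wedge with anisotropic impedance faces: skew incidence case, {\it IEEE Trans. Antenn. Propag.} {\bf 46} (1998) 579-588.

\item\label{lv} M. A. Lyalinov and L. G. Vardapetyan, Diffraction of a plane electromagnetic wave by a wedge with dielectric coating under oblique incidence on the edge, {\it Zap. Nauchn. Sem. POMI} {\bf 218} (1994) 72-95.

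\item\label{bud} B. Budaev and D. B. Bogy, Diffraction of a plane skew electromagnetic wave by a wedge with general anisotropic impedance boundary conditions, {\it IEEE Trans. Antenn. Propag.} {\bf 54} (2006) 1559-1567.

\item\label{lz2} M. A. Lyalinov and N. Y. Zhu, Diffraction of a skew incident plane electromagnetic wave by an impedance wedge, {\it Wave Motion} {\bf 44} (2006) 21-43.

\item\label{dan} V. G. Daniele and G. Lombardi, Wiener-Hopf solution for impenetrable wedges at skew incidence, {\it IEEE Trans. Antenn. Propag.} {\bf 54} (2006) 2472-2485.

\item\label{as2} Y. A. Antipov and V. V. Silvestrov, Method of integral equations for systems of difference equations, {\it IMA J. Appl. Math.} {\bf 72} (2007) 681-705.

\item\label{osi} A. V. Osipov and T. B. A. Senior, Electromagnetic diffraction by arbitrary-angle impedance wedges, {\it Proc. Roy. Soc. A} {\bf 464} (2008) 177-195.

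\item\label{lya} M. A. Lyalinov, Diffraction of an electromagnetic plane wave obliquely incident on the edge of an impedance wedge: uniqueness of the classical solution, {\it J. Math. Sci.} {\bf 111} (2002) 3732-3736.

\item\label{kil} P.-S. Kildal, Artificially soft and hard surfaces in electromagnetics, {\it IEEE Trans. Antenn. Propag.} {\bf 38} (1990) 1537-1544.

\item\label{its} A. R. Its, A. G. Izergin, V. E. Korepin and N. A. Slavnov, Differential equations for quantum correlation functions, {\it Int. J. Mod. Phys. B} {\bf 4} (1990) 1003-1037.

\item\label{des} H. Desiraju and P. Roffelsen, A tau function for $q$-Painlev\'e VI as a Fredholm determinant, arXiv:2608.03345 (2026).

\item\label{zho} X. Zhou, The Riemann-Hilbert problem and inverse scattering, {\it SIAM J. Math. Anal.} {\bf 20} (1989) 966-986.

\item\label{rai} E. Rains and S. Ruijsenaars, Difference operators of Sklyanin and van Diejen type, {\it Comm. Math. Phys.} {\bf 320} (2013) 851-889.

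\item\label{ism} M. E. H. Ismail, R. Zhang and K. Zhou, $q$-Fractional Askey-Wilson integrals and related semigroups of operators, arXiv:2012.07549 (2020).

\item\label{bul} F. J. van de Bult, E. M. Rains and J. V. Stokman, Properties of generalized univariate hypergeometric functions, {\it Comm. Math. Phys.} {\bf 275} (2007) 37-95.

\item\label{rui} S. N. M. Ruijsenaars, First order analytic difference equations and integrable quantum systems, {\it J. Math. Phys.} {\bf 38} (1997) 1069-1146.

\item\label{bel} N. Belousov, S. Derkachov, S. Kharchev and S. Khoroshkin, Baxter operators in Ruijsenaars hyperbolic system II. Bispectral wave functions, arXiv:2303.06382 (2023).

\end{enumerate}

\end{document}
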